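\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\renewcommand{\L}[1]{\mathbf{L}^{#1}}
\newcommand{\C}[1]{\mathbf{C}^{#1}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}

\title{Well Posedness of the Hughes Model \\ with a Non Local Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In Hughes' model, pedestrians follow the path to the exit that is currently the cheapest. Their velocity is thus non local in the density and \emph{discontinuous} in space. When speed and cost depend on a local average of the density, we prove global existence, uniqueness and Lipschitz stability in any space dimension. The eikonal equation is not regularized and no smallness is assumed. First order convergence of the corresponding agent based model follows. The main tool is a bound on the flux of the linearized equation. We also prove uniqueness for the model without averaging, in one dimension and with an affine cost.

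\medskip
\noindent\textit{2020 Mathematics Subject Classification:} 35L65, 35F21, 35Q49, 76A30
\end{abstract}

\section{Introduction}

In a bounded domain $\Omega\subset\R^N$, we study the system
\begin{equation}\label{eq:H}
\left\{\begin{array}{l}
\displaystyle \partial_t\rho-\div\left(\rho\; v(x,\rho*\eta)\,\frac{\nabla\phi}{|\nabla\phi|}\right)=0\\[10pt]
|\nabla\phi|=c(x,\rho*\eta)\,,\qquad \phi|_{\partial\Omega}=0\\[4pt]
\rho(0,x)=\rho_o(x)\,.
\end{array}\right.
\end{equation}
It describes the evacuation of a crowd with density $\rho$. The potential $\phi$ is the least cost of reaching the exit $\partial\Omega$, given the present state of the crowd, and pedestrians walk down its gradient with speed $v$. With $c=1/v$ and $\rho$ in place of $\rho*\eta$, this is the model of Hughes~\cite{Hughes}. The averaging is the one used by Colombo, Herty and Mercier~\cite{CHM}, whose pedestrians follow a given smooth direction field. In~\eqref{eq:H} the direction is an unknown, and it jumps wherever two optimal paths are available.

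These jumps have long obstructed the analysis of Hughes' model, see the survey~\cite{Survey}. In several dimensions, the well posedness results known to us either keep the direction smooth, as in~\cite{CGL,CHM,CL}, or add viscosity to the eikonal equation, as in~\cite{HPW}. For related systems with a first order Hamilton--Jacobi equation and a non local coupling, existence is proved by compactness in~\cite{CMM,MS}. This approach does not give uniqueness. Indeed, semiconcavity alone bounds the difference of two gradients only by the \emph{square root} of the difference of the potentials. In one dimension and without averaging, a regularized model is treated in~\cite{DMPW}, and existence for the original one is proved in~\cite{AGR} for special data and in~\cite{AG,ARS} for affine costs. Uniqueness is obtained in~\cite{AFRS}, for solutions in which no pedestrian changes direction.

Our first result, Theorem~\ref{thm:H}, is that~\eqref{eq:H} has a unique global solution for every bounded non negative datum, in any dimension, and that this solution is Lipschitz in the datum, in a weak norm. To our knowledge, no uniqueness result was available for a multidimensional Hughes type model with a true eikonal equation. Then, Theorem~\ref{thm:agents} derives~\eqref{eq:H} from a system of finitely many pedestrians, with a first order error. Finally, Theorem~\ref{thm:1D} gives uniqueness for the one dimensional model with affine cost, with no averaging and no restriction on changes of direction.

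The method comes from~\cite{CHM}. There, a non local speed $V(\rho)$ is smooth enough that solutions can be differentiated, and their derivative $r$ solves
\begin{equation}\label{eq:lin}
\partial_t r+\div\bigl(r\,V(\rho)+\rho\,DV(\rho)(r)\bigr)=0\,,
\end{equation}
which is estimated in $\L1$ along characteristics. In our case $DV(\rho)(r)$ is only a measure, and that estimate is lost. Two observations replace it. First, the variation of $\phi$ is a Lipschitz function of $x$, $\phi$ and $\nabla\phi$. Therefore $DV(\rho)(r)$ is dominated by the \emph{divergence} of $V(\rho)$. Second, this divergence is the rate at which the density decays along characteristics. Hence, if we write $r=-\div m$, the source term in the equation for $m$ has a bounded integral along \emph{every} characteristic.

Two further ideas are borrowed. Differentiating a discontinuous solution through the displacement of its jumps goes back to shift differentiability~\cite{BG}. The linear theory in Lemma~\ref{lem:linear} is essentially that of~\cite{BJM,LS}.

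We emphasize what is not proved. The model without averaging remains open for $N\geq2$, and our constants blow up as $\eta$ tends to a Dirac mass, a limit known to be delicate~\cite{CCS}. Obstacles can be described through large values of $c$, but impermeable walls are not covered.

Section~\ref{sec:main} contains a general result on non local continuity equations with a discontinuous flow. Section~\ref{sec:Hughes} applies it to~\eqref{eq:H}, and Section~\ref{sec:1D} deals with the one dimensional model. All proofs are collected in Section~\ref{sec:proofs}.

\section{Notation and Main Results}\label{sec:main}

\subsection{Well Posedness with a Discontinuous Flow}

Throughout, $\Omega$ is bounded, open and has a smooth boundary. We call $d$ the signed distance from $\partial\Omega$, positive in $\Omega$, and set $\Sigma_h=\{|d|<h\}$. Densities on $\Omega$ are extended by $0$. For a signed measure $\sigma$ on $\overline\Omega$, let
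\[
\norm{\sigma}_*=\sup\left\{\int\psi\dd\sigma\;\colon\;\psi\in\C1(\overline\Omega),\ |\psi|\leq1,\ |\nabla\psi|\leq1\right\}.
\]
Fix $M>0$. Denote by $\M$ the set of non negative measures on $\overline\Omega$ with mass at most $M$, with the distance given by $\norm{\cdot}_*$, and let $\X=\M\cap\L\infty(\Omega)$. On bounded subsets of $\L\infty(\Omega)$, this distance induces the weak$*$ topology.

Let $C,h,R>0$ be such that $\overline\Omega\subset B(0,R)$ and $d$ is smooth on $\Sigma_h$. We call $\F$ the set of vector fields $b$ on $\R^N$ satisfying
\begin{align}
&|b|\leq C\,,\qquad b=0 \text{ outside } B(0,R)\,,\label{eq:F1}\\
&\bigl(b(x)-b(y)\bigr)\cdot(x-y)\geq-C\,|x-y|^2\quad\text{for a.e. }x,y\,,\label{eq:F2}\\
&|\nabla b|\leq C\quad\text{and}\quad b\cdot\nabla d\leq0\quad\text{on }\Sigma_h\,.\label{eq:F3}
\end{align}
Such fields may have expanding jumps, but near $\partial\Omega$ they are Lipschitz and do not point inwards. Set $\Lambda=NC+1$. By~\eqref{eq:F2}, $\Lambda+\div b$ is a measure, not smaller than the Lebesgue measure.

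We consider the problem
\begin{equation}\label{eq:NL}
\partial_t\rho+\div\bigl(\rho\,V(\rho)\bigr)=0\ \text{ in }\Omega\,,\qquad\rho(0)=\rho_o\,,
\end{equation}
under the following assumptions.
\begin{description}
\item[(V1)] $V$ maps $\M$ into $\F$ and is continuous with values in $\L1(\R^N;\R^N)$.
\item[(V2)] There is $K>0$ such that for all $\rho_0,\rho_1\in\M$, with $\rho_\theta=(1-\theta)\rho_0+\theta\rho_1$,
\[
|V(\rho_1)-V(\rho_0)|\leq K\,\norm{\rho_1-\rho_0}_*\int_0^1\bigl(\Lambda+\div V(\rho_\theta)\bigr)\dd\theta
\]
as measures on $\R^N$.
\end{description}
Condition \textbf{(V2)} allows the jumps of $V(\rho)$ to move with $\rho$, so that $V$ need not be continuous with values in $\L\infty$.

\begin{definition}\label{def:sol}
Let $b\colon\R_+\to\F$ be measurable. A solution to
\begin{equation}\label{eq:frozen}
\partial_t\rho+\div(\rho\,b)=0\ \text{ in }\Omega\,,\qquad\rho(0)=\rho_o
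\end{equation}
is a locally bounded, weakly$*$ continuous map $\rho\colon\R_+\to\L\infty(\Omega;\R_+)$ that takes the value $\rho_o$ at $t=0$ and solves the equation in the sense of distributions on $\left]0,+\infty\right[\times\Omega$. A solution to~\eqref{eq:NL} is an $\X$-valued solution to~\eqref{eq:frozen} with $b=V(\rho)$.
\end{definition}

The same definition is used on bounded time intervals. No boundary or entropy condition is imposed. The sign of $\rho$, however, is essential: for $b(x)=\sgn x$, the function $\sgn(x)\,\mathbf 1_{\{|x|<t\}}$ solves the equation with zero datum.

\begin{theorem}\label{thm:main}
Assume \textbf{(V1)} and \textbf{(V2)}. For every $\rho_o\in\X$, problem~\eqref{eq:NL} has a unique solution $t\mapsto S_t\rho_o$, defined for all $t\geq0$. Moreover:
\begin{enumerate}
\item $\norm{S_t\rho_o}_{\L1}\leq\norm{\rho_o}_{\L1}$ and $\norm{S_t\rho_o}_{\L\infty}\leq e^{\Lambda t}\norm{\rho_o}_{\L\infty}$.
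\item For all $T,\alpha>0$ there is $L$ such that, if $\rho_o,\tilde\rho_o\in\X$ and $\norm{\rho_o}_{\L\infty}\leq\alpha$, then
\[
\norm{S_t\rho_o-S_t\tilde\rho_o}_*\leq L\,\norm{\rho_o-\tilde\rho_o}_{\L1}\qquad\text{for all }t\in[0,T]\,.
\]
\end{enumerate}
\end{theorem}

\subsection{Dependence on the Flow}

For a measurable $\sigma\colon[0,T]\to\M$, call $\Q(\sigma,\rho_o)$ the solution to~\eqref{eq:frozen} with $b(t)=V(\sigma(t))$. It is well defined by Lemma~\ref{lem:linear}. Set $\norm{\sigma}_\lambda=\sup_{t\in[0,T]}e^{-\lambda t}\norm{\sigma(t)}_*$.

\begin{proposition}\label{prop:key}
Assume \textbf{(V1)} and \textbf{(V2)}, and fix $T,\alpha>0$. There is $\lambda>0$ such that for all $\rho_o\in\X$ with $\norm{\rho_o}_{\L\infty}\leq\alpha$ and all measurable $\sigma_0,\sigma_1\colon[0,T]\to\M$,
\[
\norm{\Q(\sigma_1,\rho_o)-\Q(\sigma_0,\rho_o)}_\lambda\leq\tfrac12\,\norm{\sigma_1-\sigma_0}_\lambda\,.
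\]
\end{proposition}

The mechanism is visible in a simple example on $\R$. Take $b^\theta(x)=\sgn(x-\theta)$, so that $|\partial_\theta b^\theta|=\div b^\theta$, and $\rho_o=1$. The solution is $1-\mathbf 1_{\{|x-\theta|<t\}}$. Its derivative in $\theta$ is a sum of two Dirac masses, whose size does not vanish as $t\to0$. But this derivative equals $-\partial_xm$ with $m=-\mathbf 1_{\{|x-\theta|<t\}}$, which is bounded and has $\L1$ norm $2t$.

\section{The Hughes Model in Several Dimensions}\label{sec:Hughes}

On the ingredients of~\eqref{eq:H} we assume
\begin{description}
\item[(H)] $\eta\in\mathbf C^3_c(\R^N;\R)$ and $v,c\in\C3(\R^N\times\R;\R)$, with $v\geq0$ and $c>0$.
\end{description}
Neither symmetry of $\eta$ nor monotonicity of $v$ and $c$ is needed. Hughes' choice $c=1/v$ is included when $v>0$. At each time, $\phi$ is the viscosity solution to the eikonal equation, that is~\cite{BCD},
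\[
\phi(x)=\inf\left\{\int_\xi c(\cdot,\rho*\eta)\dd s\;\colon\;\xi\text{ joins }x\text{ to }\partial\Omega\right\},
\]
where $s$ is the Euclidean arc length. A solution to~\eqref{eq:H} is a solution to~\eqref{eq:frozen} for the velocity in~\eqref{eq:H}.

\begin{proposition}\label{prop:H}
Assume \textbf{(H)}. For every $M>0$, there are constants $C,h,R,K$ and a map $V$ satisfying \textbf{(V1)} and \textbf{(V2)}, such that $V(\rho)=-v(\cdot,\rho*\eta)\,\nabla\phi/|\nabla\phi|$ a.e.\ in $\Omega$, for all $\rho\in\M$.
\end{proposition}

Since $M$ is arbitrary, Theorem~\ref{thm:main} gives the following result.

\begin{theorem}\label{thm:H}
Assume \textbf{(H)}. For every $\rho_o\in\L\infty(\Omega;\R_+)$, system~\eqref{eq:H} has a unique solution, defined for all $t\geq0$. It satisfies the estimates in Theorem~\ref{thm:main}, with constants that depend also on a bound $M$ for the initial masses.
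\end{theorem}

We now pass to individual pedestrians. Take a grid of cubes $P_i$ with side $\ell\leq1$. For each cube meeting $\Omega$, place an agent of weight $w_i=\int_{P_i}\rho_o$ at a point $x_i(0)\in P_i\cap\Omega$. An agent is removed when it reaches $\partial\Omega$. Until then,
\begin{equation}\label{eq:agents}
\dot x_i\in-\frac vc\bigl(x_i,(\mu*\eta)(x_i)\bigr)\,D^+\phi(t,x_i)\,,\qquad\mu(t)=\sum_j w_j\,\delta_{x_j(t)}\,.
\end{equation}
The sum runs over the agents still in $\Omega$, and $\phi$ is computed from $\mu(t)$. The superdifferential $D^+\phi$ reduces to $\nabla\phi$ where the optimal path is unique. Elsewhere it leaves the agent a choice, which does not affect the limit.

\begin{theorem}\label{thm:agents}
Assume \textbf{(H)}, and let $\rho$ solve~\eqref{eq:H} with datum $\rho_o\in\L\infty(\Omega;\R_+)$. Then~\eqref{eq:agents} has solutions. For every $T>0$ there is $L$, independent of $\ell$, such that all of them satisfy
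\[
\norm{\mu(t)-\rho(t)}_*\leq L\,\ell\qquad\text{for all }t\in[0,T]\,.
\]
\end{theorem}

\section{The One Dimensional Model without Averaging}\label{sec:1D}

In the corridor $\left]-1,1\right[$ with open ends and cost $1+\beta\rho$, Hughes' model reads
\begin{equation}\label{eq:1D}
\partial_t\rho+\partial_x\bigl(\sgn(x-\xi(t))\,f(\rho)\bigr)=0\,,\qquad
\int_{-1}^{\xi(t)}(1+\beta\rho)\dd x=\int_{\xi(t)}^1(1+\beta\rho)\dd x\,.
\end{equation}
The conservation law is posed on $\R$, and the datum is supported in $[-1,1]$. We assume
\begin{description}
\item[(f)] $\beta>0$, $f\in\C2([0,1];\R)$, $f''<0$ and $f(0)=f(1)=0$.
\end{description}
A solution is a map $\rho\in\C0\bigl(\R_+;\L1(\R;[0,1])\bigr)$ which solves the conservation law in the sense of distributions and is a Kru\v zkov solution~\cite{Kruzkov} away from the curve $x=\xi(t)$. For existence we refer to~\cite{AG,ARS}.

Here the role of the flux $m$ is played by the difference of the primitives
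\[
Q(t,x)=\int_{-\infty}^x\rho(t,y)\dd y\,,
\]
which solve a Hamilton--Jacobi equation. This is a classical device, recently applied to non local conservation laws in~\cite{KP}.

\begin{theorem}\label{thm:1D}
Assume \textbf{(f)}, and let $\rho,\tilde\rho$ be two solutions to~\eqref{eq:1D}. Then the function $t\mapsto\max_x\bigl(Q(t,x)-\tilde Q(t,x)\bigr)$ is non increasing. In particular, for all $t\geq0$,
\[
\|Q(t)-\tilde Q(t)\|_{\L\infty}\leq\norm{\rho_o-\tilde\rho_o}_{\L1}\,,\qquad|\xi(t)-\tilde\xi(t)|\leq2\beta\,\norm{\rho_o-\tilde\rho_o}_{\L1}\,,
\]
and the solution with a given datum is unique.
\end{theorem}

\section{Detailed Proofs}\label{sec:proofs}

\subsection{A Lemma on the Linear Equation}

Set $B=B(0,R+1)$. A \emph{regularization} of $b\colon[0,T]\to\F$ is a family $b_\eps$ converging to $b$ in $\L1([0,T]\times\R^N)$, with these properties. Each $b_\eps$ is measurable in $t$, smooth in $x$ with bounded derivatives, supported in $B$, bounded by $C$, and satisfies~\eqref{eq:F2}. Mollification in $x$ provides one. We call $X_\eps(t;s,x)$ the flow of $b_\eps$, and set $Z_\eps(t,y)=X_\eps(0;t,y)$. The solution on $\R^N$ with field $b_\eps$ is
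\[
\rho_\eps=\rho_o(Z_\eps)\,\det\nabla Z_\eps\,.
\]

\begin{lemma}\label{lem:linear}
Let $b\colon[0,T]\to\F$ be measurable and $\rho_o\in\L\infty(\Omega;\R_+)$. Then~\eqref{eq:frozen} has a unique solution $\rho$. For any regularization and any $t$, $\rho_\eps(t)\to\rho(t)$ weakly$*$ in $\L\infty(\Omega)$. Moreover, $\norm{\rho(t)}_{\L\infty}\leq e^{\Lambda t}\norm{\rho_o}_{\L\infty}$, and the map $\rho_o\mapsto\rho(t)$ is non expansive in $\L1$.
\end{lemma}

\begin{proof}
\textbf{1.} Existence. By~\eqref{eq:F2}, $Z_\eps(t,\cdot)$ is Lipschitz with constant $e^{Ct}$, so that $0<\det\nabla Z_\eps\leq e^{\Lambda t}$. Since $\partial_tZ_\eps+(b_\eps\cdot\nabla)Z_\eps=0$, the maps $Z_\eps$ are uniformly Lipschitz in $(t,y)$. A subsequence converges locally uniformly to a Lipschitz map $Z$. As $b_\eps$ converges strongly and $\nabla Z_\eps$ weakly$*$,
\begin{equation}\label{eq:Z}
\partial_tZ+(b\cdot\nabla)Z=0\quad\text{a.e.}
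\end{equation}
By the weak continuity of Jacobians, $\det\nabla Z_\eps(t)\to\det\nabla Z(t)$ weakly$*$ for every $t$. Hence $\det\nabla Z\geq0$, and $Z(t,\cdot)$ pushes the measure $\det\nabla Z\dd y$ forward to the Lebesgue measure.

Set $\rho^*=\rho_o(Z)\det\nabla Z$. The linear maps $\rho_o\mapsto\rho_\eps(t)$ and $\rho_o\mapsto\rho^*(t)$ are isometries of $\L1(\R^N)$. The weak$*$ convergence $\rho_\eps(t)\to\rho^*(t)$ is clear for continuous $\rho_o$, and follows by density in general. Passing to the limit in the equation, the restriction of $\rho^*$ to $\Omega$ is a solution with the stated bounds.

\smallskip\noindent\textbf{2.} Uniqueness. Let $\rho$ be any solution. Since $\rho$ is bounded, Lipschitz test functions are admissible. Use $\psi(Z)\chi_k$, where $\psi\geq0$ is of class $\C1$ and $\chi_k=\min\{1,(kd-1)_+\}$. By~\eqref{eq:F3}, $b\cdot\nabla\chi_k\leq0$ for large $k$. Using~\eqref{eq:Z} and $\rho\geq0$, and letting $k\to\infty$, we get
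\begin{equation}\label{eq:push}
\int_\Omega\psi\bigl(Z(t,y)\bigr)\,\rho(t,y)\dd y\leq\int_\Omega\psi\,\rho_o\dd x\,.
\end{equation}
Thus, for every compact $E\subset\Omega$,
\[
\int_E\rho(t)\leq\int_{Z(t,E)}\rho_o\leq\int_E\rho^*(t)\,,
\]
the second inequality being due to the area formula. So $\rho^*-\rho$ is a non negative solution with zero datum. Applying~\eqref{eq:push} to it with $\psi=1$ shows that it vanishes. In particular, the limit in step~1 does not depend, in $\Omega$, on the subsequence.
\end{proof}

\subsection{Proofs of Proposition~\ref{prop:key} and Theorem~\ref{thm:main}}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
By Lemma~\ref{lem:linear} and approximation in $\L1$, it suffices to consider smooth data $\rho_o$ with compact support and $0\leq\rho_o\leq\alpha$.

\smallskip\noindent\textbf{1.} A smooth homotopy. For $\theta\in[0,1]$, set $b^\theta(t)=V\bigl((1-\theta)\sigma_0(t)+\theta\sigma_1(t)\bigr)$. Let $b^\theta=b^0$ for $\theta<0$ and $b^\theta=b^1$ for $\theta>1$. Write $\delta(t)=K\norm{\sigma_1(t)-\sigma_0(t)}_*$. Applying \textbf{(V2)} to subsegments gives
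\[
|b^{\theta'}-b^\theta|\leq\delta(t)\int_\theta^{\theta'}(\Lambda+\div b^s)\dd s\qquad\text{for }\theta<\theta'\,.
\]
Mollify in $(\theta,x)$ with a non negative kernel of radius $\eps<\min\{1,h/2\}$. By \textbf{(V1)}, the resulting fields $b_\eps^0$ and $b_\eps^1$ are regularizations of $b^0$ and $b^1$. From now on we write $b$ for $b^\theta_\eps$ and set $g=\Lambda+\div b$. Pointwise,
\begin{equation}\label{eq:point}
|\partial_\theta b|\leq\delta(t)\,g\,,\qquad z\cdot(\nabla b)z\leq g\,|z|^2\ \text{ for all }z\in\R^N,\qquad g\leq2\Lambda\ \text{ on }\Sigma_{h/2}\,.
\end{equation}
The second inequality holds because all eigenvalues of the symmetric part of $\nabla b$ are at least $-C$, so that the largest one is at most $\div b+(N-1)C$.

\smallskip\noindent\textbf{2.} The linearized equation. Let $X$ be the flow of $b$, and $\rho$ the corresponding solution on $\R^N$. Its derivative $r=\partial_\theta\rho$ solves the analogue of~\eqref{eq:lin},
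\[
\partial_tr+\div(r\,b+\rho\,\partial_\theta b)=0\,,\qquad r(0)=0\,.
\]
Set $Y=\partial_\theta X(t;0,x)$ and $J=\det\nabla_xX(t;0,x)$. Differentiating the identity $\int\psi\,\rho(t)=\int\psi(X)\,\rho_o$ in $\theta$, we find
\[
r=-\div m\,,\qquad\text{where}\qquad m\bigl(t,X(t;0,x)\bigr)=\rho_o(x)\,Y/J\,.
\]
Fix a characteristic, write $g(s)$ for the value of $g$ along it, and let $E(s)=\exp\left(-\int_0^sg\right)$. Then $E$ decreases from $E(0)=1$, and $1/J(t)=e^{\Lambda t}E(t)$. Moreover, $\dot Y=(\nabla b)Y+\partial_\theta b$ and $Y(0)=0$. By~\eqref{eq:point},
\[
\frac{\mathrm d}{\mathrm dt}|Y|\leq g\,|Y|+\delta\,g\,,\qquad\text{that is,}\qquad\frac{\mathrm d}{\mathrm dt}\bigl(E\,|Y|\bigr)\leq-\delta\,\dot E\,.
\]
Therefore, at the point $y=X(t;0,x)$,
\begin{equation}\label{eq:m}
|m(t,y)|\leq\alpha\,e^{\Lambda t}\int_0^t\delta(s)\,\bigl(-\dot E(s)\bigr)\dd s\,.
\end{equation}
The measure $-\dot E\dd s$ has mass at most $1$, however large $g$ may be.

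\smallskip\noindent\textbf{3.} The recent past contributes little. Let $\delta_\lambda=K\norm{\sigma_1-\sigma_0}_\lambda$, so that $\delta(s)\leq\delta_\lambda e^{\lambda s}$. Fix $0<\tau<h/(2C)$ and set $t'=\max\{t-\tau,0\}$. Splitting the integral in~\eqref{eq:m} at $t'$ gives
\[
|m(t,y)|\leq\alpha\,e^{\Lambda T}\delta_\lambda\,e^{\lambda t}\left(e^{-\lambda\tau}+D(y)\right),
\]
where
\[
D(y)=1-\exp\Bigl(-\int_{t'}^tg\Bigr)=1-e^{-\Lambda(t-t')}\det\nabla_yX(t';t,y)\geq0\,.
\]
The map $X(t';t,\cdot)$ is a diffeomorphism of $B$ onto itself. Hence
\[
\int_BD\dd y=|B|\left(1-e^{-\Lambda(t-t')}\right)\leq\Lambda\,|B|\,\tau\,.
\]
If $y\in\partial\Omega$, the characteristic through $(t,y)$ stays in $\Sigma_{h/2}$ during $[t',t]$, and so $D(y)\leq2\Lambda\tau$.

\smallskip\noindent\textbf{4.} Conclusion. Integrating by parts,
\[
\norm{r(t)}_*\leq\int_\Omega|m|+\int_{\partial\Omega}|m|\leq A\left(e^{-\lambda\tau}+\tau\right)e^{\lambda t}\,\norm{\sigma_1-\sigma_0}_\lambda\,,
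\]
with $A$ depending only on $\alpha,T,K,\Lambda,R$ and $\Omega$. Choose first $\tau$ and then $\lambda$ so that $A(e^{-\lambda\tau}+\tau)\leq1/2$. Integrate over $\theta\in[0,1]$ and let $\eps\to0$, using Lemma~\ref{lem:linear}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $T$ and $\alpha\geq\norm{\rho_o}_{\L\infty}$. The continuous maps $\sigma\colon[0,T]\to\X$ with $\norm{\sigma(t)}_{\L\infty}\leq\alpha e^{\Lambda T}$ form a complete metric space. By Lemma~\ref{lem:linear} and Proposition~\ref{prop:key}, $\Q(\cdot,\rho_o)$ is a contraction of this space. Its fixed point solves~\eqref{eq:NL}. Conversely, by Lemma~\ref{lem:linear}, every solution belongs to this space and is a fixed point. As $T$ is arbitrary, this proves existence, uniqueness and item~1.

For any measurable $\sigma\colon[0,T]\to\M$, Proposition~\ref{prop:key} and the triangle inequality give
\begin{equation}\label{eq:residual}
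\norm{\sigma-S\rho_o}_\lambda\leq2\,\norm{\sigma-\Q(\sigma,\rho_o)}_\lambda\,.
\end{equation}
For $\sigma=S\tilde\rho_o=\Q(\sigma,\tilde\rho_o)$, the right hand side is at most $2\norm{\rho_o-\tilde\rho_o}_{\L1}$. Item~2 follows with $L=2e^{\lambda T}$.
\end{proof}

\subsection{Proofs Related to Section~\ref{sec:Hughes}}

\begin{proof}[Proof of Proposition~\ref{prop:H}]
Only the values of $v$ and $c$ for $x\in\overline\Omega$ enter~\eqref{eq:H}, so we may assume that they do not depend on $x$ for large $|x|$. For $\rho\in\M$, set
\[
c_\rho=c(\cdot,\rho*\eta)\,,\qquad a_\rho=v(\cdot,\rho*\eta)/c_\rho\,.
\]
These functions are bounded in $\C3$, and $c_\rho$ is bounded away from $0$, uniformly in $\rho$. Below, $A$ stands for constants depending only on $\Omega,\eta,v,c$ and $M$.

Let $u_\rho$ be the distance from $\partial\Omega$ in the Riemannian metric $c_\rho^2\,|\mathrm dx|^2$ on $\R^N$. Set $\phi_\rho=u_\rho$ in $\Omega$ and $\phi_\rho=-u_\rho$ outside. Then $\phi_\rho$ is Lipschitz and $|\nabla\phi_\rho|=c_\rho$ a.e. Denote by $\gamma_\rho(s;x,p)$ the geodesic with $\gamma_\rho(0)=x$ and $\dot\gamma_\rho(0)=-p/c_\rho(x)^2$. The geodesic equation has $\C2$ coefficients, so $\gamma_\rho$ is bounded in $\C2$ on bounded sets, uniformly in $\rho$. We drop the index $\rho$ when it is fixed.

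\smallskip\noindent\textbf{1.} Near the boundary. The normal exponential map
\[
\Theta(z,s)=\gamma\bigl(-s;z,c_\rho(z)\nabla d(z)\bigr)\,,\qquad z\in\partial\Omega\,,
\]
satisfies $\Theta(z,0)=z$ and $\partial_s\Theta(z,0)=\nabla d(z)/c_\rho(z)$, and is bounded in $\C2$. Hence there is $s_o$, independent of $\rho$, such that $\Theta$ is a diffeomorphism on $\partial\Omega\times\left]-s_o,s_o\right[$, with inverse bounded in $\C2$. Minimizing geodesics meet $\partial\Omega$ orthogonally, so $\phi$ is the coordinate $s$ on $\{|\phi|<s_o\}$. Also, $\nabla\phi=c_\rho\nabla d$ on $\partial\Omega$. We can thus fix $h$, independent of $\rho$, such that
\begin{equation}\label{eq:tube}
|\nabla^2\phi|\leq A\quad\text{and}\quad\nabla\phi\cdot\nabla d>0\quad\text{on }\Sigma_{3h}\,.
\end{equation}
Set $U=\Omega\cup\Sigma_{3h}$.

\smallskip\noindent\textbf{2.} Semiconcavity. Let $x\in U\setminus\partial\Omega$, and let $\xi\colon[0,1]\to\R^N$ be a minimizing geodesic from $x$ to $\partial\Omega$, so that $c_\rho(\xi)|\dot\xi|=u(x)$. The function
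\[
\Gamma(z)=\int_0^1c_\rho\bigl(\xi(s)+(1-s)z\bigr)\,|\dot\xi(s)-z|\dd s
\]
satisfies $\Gamma(z)\geq u(x+z)$, with equality at $z=0$. For $|z|\leq u(x)/(2\max c_\rho)$ we have $|\nabla^2\Gamma|\leq A/u(x)$. Together with~\eqref{eq:tube}, this gives $\nabla^2\phi\leq A\,\mathrm{Id}$ in $U$, in the sense of distributions. A non negative matrix is bounded by its trace, so $\nabla^2\phi$ is a measure and
\begin{equation}\label{eq:trace}
|\nabla^2\phi|\leq A-\Delta\phi\quad\text{in }U\,.
\end{equation}
By the geodesic equation, $\nabla\Gamma(0)=-c_\rho(x)\,\dot\xi(0)/|\dot\xi(0)|$. If $\phi$ is differentiable at $x$, this vector equals $\nabla u(x)$. In that case, $\xi$ is the curve $\gamma(s;x,\nabla\phi(x))$, with $s$ between $0$ and $\phi(x)$, and $s$ measures its length in the metric.

\smallskip\noindent\textbf{3.} Proof of \textbf{(V1)}. Choose $\zeta\in\mathbf C^\infty_c(U;[0,1])$ equal to $1$ on $\Omega\cup\Sigma_h$, and define
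\[
V(\rho)=-\zeta\,a_\rho\,\nabla\phi_\rho\,.
\]
In $\Omega$, this is the velocity in~\eqref{eq:H}. Its gradient is $-\zeta a_\rho\nabla^2\phi_\rho$ plus a bounded term, and $\zeta a_\rho\geq0$. So~\eqref{eq:F1}--\eqref{eq:F3} follow from steps~1 and~2. If $\rho_n\to\rho$ in $\M$, then $c_{\rho_n}$, $a_{\rho_n}$ and $\phi_{\rho_n}$ converge uniformly on $U$. By uniform semiconcavity, $\nabla\phi_{\rho_n}\to\nabla\phi_\rho$ a.e. Hence $V$ is continuous with values in $\L1$.

\smallskip\noindent\textbf{4.} The derivative of the potential. Fix $\rho_0,\rho_1\in\M$, let $\delta=\norm{\rho_1-\rho_0}_*$, and write $\theta$ for the index $\rho_\theta$. Since $\norm{(\rho_1-\rho_0)*\eta}_{\C1}\leq A\delta$,
\[
\norm{\partial_\theta c_\theta}_{\C1}+\norm{\partial_\theta a_\theta}_{\C1}\leq A\,\delta\,.
\]
The map $(\theta,x)\mapsto\phi_\theta(x)$ is Lipschitz on $[0,1]\times U$. Let $(\theta,x)$ be a point of differentiability with $x\notin\partial\Omega$, and let $\xi$ be the geodesic of step~2. The length of $\xi$ in the metric with index $\theta'$ is at least $u_{\theta'}(x)$, with equality at $\theta'=\theta$. The two derivatives in $\theta'$ therefore agree at $\theta$. On both sides of $\partial\Omega$, this reads
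\begin{equation}\label{eq:G}
\partial_\theta\phi_\theta=G_\theta(x,\nabla\phi_\theta,\phi_\theta)\,,\qquad
G_\theta(x,p,l)=\int_0^l\frac{\partial_\theta c_\theta}{c_\theta}\bigl(\gamma_\theta(s;x,p)\bigr)\dd s\,.
\end{equation}
On a fixed ball containing all the values of $(x,\nabla\phi_\theta,\phi_\theta)$, the function $G_\theta$ is Lipschitz with constant $A\delta$. Composing a $\mathbf{BV}$ map with a Lipschitz function multiplies its variation measure by at most the Lipschitz constant. So, by~\eqref{eq:G} and~\eqref{eq:trace}, for a.e.\ $\theta$,
\begin{equation}\label{eq:dom}
|\nabla\partial_\theta\phi_\theta|\leq A\,\delta\left(1+|\nabla^2\phi_\theta|\right)\leq A\,\delta\,(A-\Delta\phi_\theta)
\end{equation}
as measures on $U$.

\smallskip\noindent\textbf{5.} Proof of \textbf{(V2)}. For $\Psi\in\mathbf C^\infty_c(\R^N;\R^N)$, the function
\[
\theta\mapsto\int\Psi\cdot V(\rho_\theta)=\int\phi_\theta\,\div(\zeta a_\theta\Psi)
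\]
is Lipschitz. Its derivative is a.e.\ the pairing of $\Psi$ with the measure
\[
-\zeta\,a_\theta\,\nabla\partial_\theta\phi_\theta-\zeta\,(\partial_\theta a_\theta)\,\nabla\phi_\theta\,.
\]
Now, $\div V(\rho_\theta)$ and $-\zeta a_\theta\Delta\phi_\theta$ differ by a bounded function. By~\eqref{eq:dom}, the modulus of this measure is thus at most $A\delta\bigl(A+\div V(\rho_\theta)\bigr)$. Since $\Lambda+\div V(\rho_\theta)\geq1$, it is at most $K\delta\bigl(\Lambda+\div V(\rho_\theta)\bigr)$ for a suitable $K$. Integrating in $\theta$ gives \textbf{(V2)}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:agents}]
We use two standard facts on semiconcave functions~\cite[Chapter~3]{CS}. The set $D^+\phi(y)$ is the convex hull of the limits of $\nabla\phi$ at $y$. It is upper semicontinuous in $(\phi,y)$ under uniform convergence with a fixed semiconcavity constant. Between two exits, the right hand side of~\eqref{eq:agents} is therefore bounded and upper semicontinuous, with non empty compact convex values. Such inclusions have solutions~\cite[Chapter~2]{AC}, and we restart at each of the finitely many exit times.

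Fix a solution, let $b(t)=V(\mu(t))$, and let $b_\eps$ be its mollification in $x$. By~\eqref{eq:residual} and Lemma~\ref{lem:linear}, it is enough to show that, for each $t\leq T$ and all small $\eps$,
\begin{equation}\label{eq:quad}
\norm{\mu(t)-\rho_\eps(t)}_*\leq A\,\ell\,,
\end{equation}
where $A$ now depends also on $T$ and $\norm{\rho_o}_{\L\infty}$.

\smallskip\noindent\textbf{1.} After its exit, let each agent follow $b$, which is Lipschitz outside $\Omega$. By~\eqref{eq:F3}, it never returns to $\Omega$. Inequality~\eqref{eq:F2} is preserved under limits and convex combinations of the values $b(y)$. Hence, for a.e.\ $s$,
\[
\bigl(b(s,x)-\dot x_i(s)\bigr)\cdot\bigl(x-x_i(s)\bigr)\geq-C\,|x-x_i(s)|^2\qquad\text{for a.e. }x\,.
\]
Average this in $x$ around $X_\eps(s;t,x_i(t))$. The function $e(s)=|X_\eps(s;t,x_i(t))-x_i(s)|^2$ then satisfies $\dot e\geq-4Ce-A\eps$ and $e(t)=0$. Thus $Z_\eps(t,x_i(t))\to x_i(0)$ as $\eps\to0$.

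\smallskip\noindent\textbf{2.} Let $B_i$ be the ball with center $x_i(0)$ and radius $2\sqrt N\ell$, and let $D_i=X_\eps(t;0,B_i)$. This set is connected and contains the image of $P_i$. For small $\eps$, by step~1, it also contains $x_i(t)$.

Since $Z_\eps(t,\cdot)$ is $e^{CT}$-Lipschitz, the neighborhood of $D_i$ of radius $e^{-CT}\ell$ lies in the image of the doubled ball $2B_i$. As $D_i$ is connected, this neighborhood has volume at least $\ell^{N-1}\diam D_i/A$. The images of the balls $2B_i$ have bounded overlap and lie in a fixed ball. Hence
\[
\sum_i\diam D_i\leq A\,\ell^{1-N}\,.
\]
Next, $D_i$ meets $\partial\Omega$ only if $B_i$ meets $Z_\eps(t,\partial\Omega)$, a Lipschitz image of $\partial\Omega$. This happens for at most $A\ell^{1-N}$ indices.

Let $\psi$ be as in the definition of $\norm{\cdot}_*$. The oscillation of $\psi\mathbf 1_\Omega$ on $D_i$ is at most $2$ for those indices, and at most $A\diam D_i$ for the others. Since $w_i\leq\norm{\rho_o}_{\L\infty}\ell^N$, summing over $i$ gives~\eqref{eq:quad}.
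\end{proof}

\subsection{Proof of Theorem~\ref{thm:1D}}

\begin{proof}
The primitive $Q$ is Lipschitz, with $\partial_xQ=\rho$ and $\partial_tQ=-\sgn(x-\xi)f(\rho)$ a.e. The second equation in~\eqref{eq:1D} says that $\xi(t)$ is the zero of
\[
\Phi(t,x)=x+\beta\left(Q(t,x)-\frac{Q(t,-1)+Q(t,1)}{2}\right).
\]
Note that $\partial_x\Phi\geq1$, $\Phi(t,-1)\leq-1$ and $\Phi(t,1)\geq1$. The same holds for $\tilde Q$ and $\tilde\Phi$. Set $u=Q-\tilde Q$. By finite propagation speed, both solutions have compact support in $x$. So $U(t)=\max_xu(t,x)$ is attained, and $U$ is continuous. Fix $t_o>0$.

\smallskip\noindent\textbf{1.} There is a maximum point $x_o$ of $u(t_o,\cdot)$ at which $\Phi>0$ or $\tilde\Phi<0$. Indeed, at any maximum point,
\[
\Phi-\tilde\Phi=\beta\left(U(t_o)-\frac{u(t_o,-1)+u(t_o,1)}{2}\right)\geq0\,.
\]
If $\Phi\leq0\leq\tilde\Phi$ there, then equality holds. This forces $u(t_o,1)=U(t_o)$, and we take $x_o=1$.

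\smallskip\noindent\textbf{2.} Set $f^*(q)=\max_{p\in[0,1]}\bigl(f(p)-qp\bigr)$. Since $f\geq0$, on both sides of the turning curves we have, for every $q$ and a.e.,
\begin{equation}\label{eq:oneside}
\partial_t\tilde Q+q\,\partial_x\tilde Q\geq-f^*(q)\,,\qquad\partial_tQ-q\,\partial_xQ\leq f^*(q)\,.
\end{equation}
As $Q$ and $\tilde Q$ are Lipschitz, these inequalities can be integrated along every segment with the corresponding slope.

Suppose that $\Phi(t_o,x_o)>0$. Near $(t_o,x_o)$, $\rho$ is a Kru\v zkov solution to $\partial_t\rho+\partial_xf(\rho)=0$. Take $s<t_o$ close to $t_o$. By local uniqueness~\cite{Kruzkov}, in a small trapezoid $\rho$ agrees with the entropy solution issuing from $\rho(s)$. The primitives agree there too, having the same gradient and the same values at time $s$. The Lax--Hopf formula~\cite[Section~11.4]{Dafermos} then gives a $q$ such that
\[
Q(t_o,x_o)=Q(s,y)-(t_o-s)f^*(q)\,,\qquad y=x_o-q\,(t_o-s)\,.
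\]
By the first inequality in~\eqref{eq:oneside}, $\tilde Q(t_o,x_o)\geq\tilde Q(s,y)-(t_o-s)f^*(q)$. Hence $U(t_o)\leq u(s,y)\leq U(s)$.

Suppose instead that $\tilde\Phi(t_o,x_o)<0$. The same argument, applied to $\tilde\rho$ with flux $-f$, gives a $q$ such that
\[
\tilde Q(t_o,x_o)=\tilde Q(s,y)+(t_o-s)f^*(q)\,,\qquad y=x_o+q\,(t_o-s)\,.
\]
The second inequality in~\eqref{eq:oneside} again yields $U(t_o)\leq U(s)$.

\smallskip\noindent\textbf{3.} For every $t_o>0$, we have shown that $U(t_o)\leq U(s)$ for all $s$ in a left neighborhood of $t_o$. Being continuous, $U$ is non increasing. Exchanging the two solutions gives the bound on $Q-\tilde Q$. The bound on $\xi-\tilde\xi$ follows from $\partial_x\Phi\geq1$ and $|\Phi-\tilde\Phi|\leq2\beta\|Q-\tilde Q\|_{\L\infty}$.
\end{proof}

\end{document}
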